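\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\bi}{\mathbf i}
\newcommand{\bn}{\mathbf n}

\title[A hook formula for double nested Quot schemes]{A hook formula for double nested Quot schemes on curves via reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Double nested Quot schemes parameterise arrays of full rank subsheaves of a vector bundle on a curve, indexed by a Young diagram. Product formulas for their motives are known for a single row and for line bundles. We prove two results in arbitrary rank:
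\begin{enumerate}
\item For every Young diagram, the motivic generating series, refined by the sums along diagonals, is a product of zeta functions of the curve over the hooks. This identity comes from a piecewise isomorphism.
\item Product formulas of the same kind hold for $d$-complete posets, skew plane partitions and cylindric partitions.
\end{enumerate}
This extends theorems of Monavari--Ricolfi and of Graffeo--Lella--Monavari--Ricolfi--Sammartano. The spaces involved need not be equidimensional. In place of a torus action, we use the self-duality of torsion sheaves to lift the simple reflections of a Weyl group to the moduli spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Product formulas for Quot schemes on curves}
The aim of this article is to count two-dimensional arrays of subsheaves of a vector bundle, in the Grothendieck ring of varieties $K_0(\mathrm{Var}_\CC)$. We begin with the count of single subsheaves, which will be the building block of all our formulas.

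Throughout, $C$ is a smooth projective complex curve and $V$ is a vector bundle on it of rank $r\geq1$. We call a rank $r$ subsheaf $E\subseteq V$ a \emph{lattice}, and write $d(E)$ for the length of $V/E$. The lattices with $d(E)=m$ form the Quot scheme $\Quot_m(V)$. Let $\mathbb L=[\mathbb A^1]$ and $\zeta_C(t)=\sum_m[\mathrm{Sym}^mC]\,t^m$. By Bifet \cite{Bi} and Bagnarol--Fantechi--Perroni \cite{BFP},
\begin{equation}\label{eq:Z}
Z(t):=\sum_{m\geq0}[\Quot_m(V)]\,t^m=\prod_{j=0}^{r-1}\zeta_C(\mathbb L^jt).
\end{equation}

Monavari and Ricolfi \cite{MR} extended this to chains $V\supseteq E_1\supseteq\dots\supseteq E_n$. If the variable $t_a$ records $d(E_a)$, their generating series is
\begin{equation}\label{eq:MR}
\prod_{a=1}^nZ(t_at_{a+1}\cdots t_n).
\end{equation}
The spaces of chains are smooth, and the proof uses the Bia\l ynicki-Birula decomposition.

\subsection{Double nested Hilbert schemes}
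Let $\lambda$ be a Young diagram. Its boxes $(a,b)$, with $1\le b\le\lambda_a$, are partially ordered componentwise. The \emph{content} of $(a,b)$ is $b-a$. Its \emph{hook} consists of the box itself, the boxes to its right and the boxes below it. A \emph{reverse plane partition} of shape $\lambda$ is an order-preserving map $\bn:\lambda\to\NN$. We take one variable $z_c$ for each content and put
\[
z^{\bn}:=\prod_{(a,b)\in\lambda}z_{b-a}^{\,\bn(a,b)},\qquad
z^{H(\square)}:=\prod_{(a,b)\in\text{hook of }\square}z_{b-a}.
\]
The hook formula of Stanley \cite{St}, as refined by Gansner \cite{Ga}, reads
\begin{equation}\label{eq:Gansner}
\sum_{\bn}z^{\bn}=\prod_{\square\in\lambda}\frac1{1-z^{H(\square)}}.
\end{equation}

In his study of stable pairs on local curves, Monavari \cite{Mo1} attached to $\bn$ the \emph{double nested Hilbert scheme}. It parameterises increasing arrays of divisors on $C$ with degrees $\bn$. Graffeo, Lella, Monavari, Ricolfi and Sammartano \cite{GLMRS} proved that it is reduced and of pure dimension. They also expressed its motivic generating series in terms of $\zeta_C$.

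\subsection{Double nested Quot schemes and the hook formula}
Both of the preceding families are special cases of the \emph{double nested Quot scheme}
\[
\Quot^{\bn}(V):=\bigl\{(E_\square)_{\square\in\lambda}\ \big|\ d(E_\square)=\bn(\square),\ \ E_{\square'}\subseteq E_\square\text{ for }\square\le\square'\bigr\},
\]
a closed subscheme of $\prod_\square\Quot_{\bn(\square)}(V)$. This leaves the problem of finding a product formula for all shapes and all ranks.

Neither of the earlier methods applies. The spaces are singular in general, and for $r>1$ an array of lattices is not determined by its divisors. In fact, for every $r\geq2$ some of these spaces fail to be equidimensional (Proposition \ref{prop:excess}). Our first main result is that a product formula exists nonetheless.

We write $X\approx Y$ if $X$ and $Y$ are \emph{piecewise isomorphic}, that is, if they have finite partitions into reduced locally closed subschemes which are isomorphic in pairs.

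\begin{thm}\label{thm:young}
For every Young diagram $\lambda$ and every vector bundle $V$ of rank $r$,
\begin{equation}\label{eq:hook}
\sum_{\bn}[\Quot^{\bn}(V)]\,z^{\bn}
=\prod_{\square\in\lambda}\ \prod_{j=0}^{r-1}\zeta_C\bigl(\mathbb L^jz^{H(\square)}\bigr).
\end{equation}
More precisely, for every monomial $z^\beta$ we have
\[
\bigsqcup_{z^{\bn}=z^\beta}\Quot^{\bn}(V)\ \approx\ \bigsqcup_{m}\ \prod_{\square\in\lambda}\Quot_{m_\square}(V),
\]
where $m\in\NN^\lambda$ runs over the solutions of $\prod_\square (z^{H(\square)})^{m_\square}=z^\beta$.
\end{thm}

For a single row this is \eqref{eq:MR}. Since Hodge--Deligne polynomials factor through the Grothendieck ring, the theorem computes their generating series as well.

\begin{rem}
As in \eqref{eq:Gansner}, the variables record the sum of $\bn$ along each diagonal. We do not obtain a formula for the class of each individual $\Quot^{\bn}(V)$. Proposition \ref{prop:excess} shows that the rule which gives the individual classes for chains and for line bundles is false in general.
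\end{rem}

\subsection{Other shapes}
We deduce Theorem \ref{thm:young} from a statement about words. Let $\Gamma$ be a finite graph without loops or multiple edges. Denote its vertex set by $I$ and adjacency by $\sim$. Let $(\alpha_i)_{i\in I}$ be the standard basis of $\ZZ^I$. For $\beta=\sum\beta_i\alpha_i$, put $z^\beta=\prod z_i^{\beta_i}$ and
\[
s_i\beta:=\beta+\Bigl(\sum_{j\sim i}\beta_j-2\beta_i\Bigr)\alpha_i .
\]
Given a word $\bi=(i_1,\dots,i_\ell)$ in the alphabet $I$, let $Q_{\bi,\beta}$ be the moduli space of tuples of lattices $(E_1,\dots,E_\ell)$ such that
\begin{equation}\label{eq:Q}
E_b\subseteq E_a\ \text{ if }a<b\text{ and }i_a\sim i_b,\qquad
\sum_{a:\,i_a=j}d(E_a)=\beta_j\ \text{ for all }j\in I.
\end{equation}

\begin{defn}
The word $\bi$ is \emph{minuscule} if every letter $i$ occurring in it satisfies:
\begin{itemize}
\item[(M1)] between two consecutive occurrences of $i$, exactly two entries are adjacent to $i$;
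\item[(M2)] before the first occurrence of $i$, at most one entry is adjacent to $i$.
\end{itemize}
\end{defn}

These are Stembridge's conditions for dominant minuscule elements of a Weyl group \cite{Ste}. By \cite{Pr1,Ste}, every $d$-complete poset occurs as the pattern of inclusions \eqref{eq:Q} for such a word. This covers Young diagrams, shifted Young diagrams and rooted trees.

\begin{thm}\label{thm:word}
Let $\bi$ be a minuscule word, and put $\gamma_a:=s_{i_\ell}s_{i_{\ell-1}}\cdots s_{i_{a+1}}\alpha_{i_a}$. Then $\gamma_a\in\NN^I\setminus\{0\}$, and for every $\beta\in\ZZ^I$,
\begin{equation}\label{eq:word}
Q_{\bi,\beta}\ \approx\bigsqcup_{\substack{m\in\NN^\ell\\ \sum m_a\gamma_a=\beta}}\ \prod_{a=1}^\ell\Quot_{m_a}(V).
\end{equation}
In particular, $\sum_\beta[Q_{\bi,\beta}]\,z^\beta=\prod_{a=1}^\ell Z(z^{\gamma_a})$.
\end{thm}

We next consider two infinite shapes. Let $\mathrm{Sk}_{\lambda,n}(V)$ parameterise arrays of lattices indexed by the boxes of the quadrant $\ZZ_{>0}^2$ which lie \emph{outside} $\lambda$, such that $E_\square\subseteq E_{\square'}$ for $\square\le\square'$ and $\sum d(E_\square)=n$. Write $h(\square)$ for the number of boxes in the hook of $\square\in\lambda$.

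\begin{cor}\label{cor:skew}
For every Young diagram $\lambda$,
\[
\sum_{n\geq0}[\mathrm{Sk}_{\lambda,n}(V)]\,q^n=\prod_{h\geq1}Z(q^h)^h\cdot\prod_{\square\in\lambda}Z\bigl(q^{h(\square)}\bigr).
\]
\end{cor}

The second factor is \eqref{eq:hook} with all $z_c$ equal to $q$. The first factor, which is the case $\lambda=\emptyset$, is a motivic form of MacMahon's formula. It has the following meaning. Let $p:X\to C$ be the total space of a sum of two line bundles, with $(\CC^*)^2$ scaling the fibres. An invariant subsheaf of $p^*V$ is the same as an increasing array of subsheaves of $V$. So the first factor is the generating series of the fixed loci in the Quot schemes of points of $p^*V$.

Finally, let $\Gamma$ be a cycle with $N\geq3$ vertices, and orient its edges so that they do not all point the same way. A \emph{cylindric array} consists of chains of lattices $E_{i,1}\subseteq E_{i,2}\subseteq\cdots$, one for each $i\in I$ and each eventually equal to $V$, such that
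\begin{equation}\label{eq:interlace}
E_{i,p}\subseteq E_{j,p}\subseteq E_{i,p+1}\qquad\text{for all arrows }i\to j\text{ and all }p\geq1.
\end{equation}
Let $\mathrm{Cyl}_\beta$ be the moduli space of those with $\sum_pd(E_{i,p})=\beta_i$ for all $i$. Number the vertices $j_1,\dots,j_N$ so that the tail of each arrow comes before its head, and extend this sequence periodically. Put $\delta:=\sum_i\alpha_i$ and $\theta_a:=s_{j_1}\cdots s_{j_{a-1}}\alpha_{j_a}$.

\begin{thm}\label{thm:cyl}
The vectors $\theta_a$ lie in $\NN^I\setminus\{0\}$ and tend to infinity, and
\[
\sum_\beta[\mathrm{Cyl}_\beta]\,z^\beta=\prod_{h\geq1}Z(z^{h\delta})\cdot\prod_{a\geq1}Z(z^{\theta_a}).
\]
\end{thm}

The method also works over the integers, where it gives a hook formula in the Riemann zeta function.

\begin{cor}\label{cor:arith}
Let $(E_\square)_{\square\in\lambda}$ run over the arrays of finite index subgroups of $\ZZ^r$ with $E_{\square'}\subseteq E_\square$ for $\square\le\square'$. For $\operatorname{Re}s>r$,
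\[
\sum_{(E_\square)}\ \prod_{\square\in\lambda}[\ZZ^r:E_\square]^{-s}
=\prod_{\square\in\lambda}\ \prod_{j=0}^{r-1}\zeta\bigl(h(\square)s-j\bigr).
\]
\end{cor}

\subsection{Related works}
\begin{enumerate}
\item Toggles. Our induction is modelled on Pak's proof of the hook formula \cite{Pak}, which removes a corner box and reflects each remaining entry on its diagonal inside its interval of allowed values. Closely related are Fomin's Schur operators \cite{Fo}, the work of Garver--Patrias--Thomas on minuscule posets \cite{GPT}, and that of Nguyen--Vulakh--Woodruff on $d$-complete posets \cite{NVW}. In our setting, intervals of integers become Quot schemes of torsion sheaves, while minima and maxima become sums and intersections of subsheaves.

\item Enumerative formulas. The combinatorial counterpart of Theorem \ref{thm:word} is the hook formula of Peterson and Proctor \cite{Pr2}. That of Theorem \ref{thm:cyl} is Borodin's formula for cylindric partitions \cite{Bo}. The comparison of hook lengths used for Corollary \ref{cor:skew} is due to Bessenrodt \cite{Be}.

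\item Local curves. Double and skew nested Hilbert schemes govern the stable pair and Donaldson--Thomas theories of local curves \cite{Mo1,Mo2,Sch}. Monavari \cite[\S1.10]{Mo2} proposes to approach the higher rank theory through moduli of skew nested sheaves of higher rank. The spaces above are the basic examples, and Corollary \ref{cor:skew} has the form of a DT/PT correspondence for their ordinary motives. We do not treat virtual invariants, or arrays whose members have different ranks.

\item Zeta functions. The series in Corollary \ref{cor:arith} counts subrepresentations of an integral quiver representation. Such series are studied by Lee and Voll \cite{LV}.
\end{enumerate}

\subsection{Organisation of the article}
Section 2 collects the geometric input and gives the example with excess dimension. Section 3 proves the reflection identity, Proposition \ref{prop:refl}. Section 4 derives from it all the results stated above.

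\subsection{Notations and conventions}
We write $\NN=\{0,1,2,\dots\}$. Schemes are of finite type over a field $K\supseteq\CC$, which is $\CC$ unless stated otherwise. The length of a torsion sheaf $M$ on $C_K$ means $\dim_KH^0(M)$. For a coherent sheaf $F$ on $C_K$, the scheme $\Quot_m(F)$ parameterises torsion quotients of length $m$.

An inclusion between two universal lattices is a closed condition. Hence each moduli space above is a finite disjoint union of closed subschemes of finite products of Quot schemes. The spaces $Q_{\bi,\beta}$ and $\mathrm{Cyl}_\beta$ are empty unless $\beta\in\NN^I$.

\section{Geometry of some Quot schemes}

\subsection{Piecewise isomorphisms}
The relation $\approx$ is an equivalence relation. It is compatible with products and finite disjoint unions, and it implies equality in the Grothendieck ring. We will check it by means of the following standard lemma.

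\begin{lem}\label{lem:piece}\leavevmode
\begin{enumerate}
\item Let $X\to S$ and $Y\to S$ be morphisms. Suppose that $X_s\approx Y_s$ over the residue field $\kappa(s)$ for every point $s\in S$, closed or not. Then $X\approx Y$.
\item If a morphism $X\to Y$ is bijective on geometric points, then $X\approx Y$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), by Noetherian induction it suffices to prove the claim over a non-empty open subset of $S_{\mathrm{red}}$, which we may take to be integral. The partitions of the two generic fibres, and the isomorphisms between their parts, involve finitely many equations. They therefore spread out over a dense open subset.

For (2), each fibre consists of one point, whose residue field extension is purely inseparable. This extension is trivial in characteristic zero. Now apply (1) with $S=Y$.
\end{proof}

\subsection{Quot schemes of torsion sheaves}
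The reflections will come from the following symmetry.

\begin{lem}\label{lem:dual}
Let $M$ be a torsion sheaf of length $e$ on $C_K$. For every $x$ there is an isomorphism of $K$-schemes
\[
\Quot_x(M)\cong\Quot_{e-x}(M).
\]
\end{lem}

\begin{proof}
Regard $M$ as a module over the Dedekind ring $A$ of an affine open neighbourhood of its support. It is a direct sum of modules $A/\mathfrak p^a$. The $K$-linear dual of $A/\mathfrak p^a$ is indecomposable with annihilator $\mathfrak p^a$, so it is isomorphic to $A/\mathfrak p^a$. Hence $M^*:=\operatorname{Hom}_K(M,K)$ is isomorphic to $M$ as an $A$-module.

The scheme $\Quot_x(M)$ is the locus of $A$-stable subspaces in the Grassmannian of codimension $x$ subspaces of $M$. Taking orthogonal complements identifies it with $\Quot_{e-x}(M^*)$.
\end{proof}

\subsection{Quot schemes of vector bundles}
The class of $\Quot_m(V)$ depends on $V$ only through its rank \cite{BFP}. We need this over an arbitrary field $K\supseteq\CC$ and in piecewise form.

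\begin{lem}\label{lem:indep}
If $U$ is a vector bundle of rank $r$ on $C_K$, then $\Quot_m(U)\approx\Quot_m(V_K)$ over $K$.
\end{lem}

\begin{proof}
Choose a reduced effective divisor $D\subset C_K$ outside which $U$ and $V_K$ are isomorphic. Let $\Quot_x^\circ(U)\subseteq\Quot_x(U)$ be the open locus of quotients supported away from $D$. It depends only on $U|_{C_K\setminus D}$.

A torsion quotient splits uniquely into a part away from $D$ and a part along $D$. So the direct sum morphism
\[
\bigsqcup_{x+y=m}\Quot^\circ_x(U)\times\Quot_y\bigl(U/U(-mD)\bigr)\longrightarrow\Quot_m(U)
\]
is bijective on geometric points. The sheaf $U/U(-mD)$ is free of rank $r$ on the Artinian scheme $mD$. Thus the source is unchanged, up to isomorphism, when $U$ is replaced by $V_K$. We conclude by Lemma \ref{lem:piece}(2).
\end{proof}

\subsection{Components of excess dimension}
This subsection is not needed for the proofs of the main theorems. It explains why the diagonal sums appear in them.

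For a variety $Y$, let $Y^{(\bn)}$ be the space of finite subsets of $Y$ whose points are labelled by non-zero reverse plane partitions with sum $\bn$. It is a disjoint union over the possible multisets of labels, as in \cite{GLM}. The rule
\begin{equation}\label{eq:naive}
[\Quot^{\bn}(V)]=\bigl[\mathbb P(V)^{(\bn)}\bigr]
\end{equation}
holds for $r=1$, by reading off the multiplicities of the divisors at each point. For a single row it is a restatement of \eqref{eq:MR}.

\begin{prop}\label{prop:excess}
Let $r\geq2$ and $k\geq4$. On the $k\times k$ square, let $\bn(a,b)$ be $0$, $1$ or $2$ according as $a+b$ is less than, equal to or greater than $k+1$. Then $\Quot^{\bn}(V)$ is not equidimensional, and \eqref{eq:naive} fails.
\end{prop}

\begin{proof}
All lattices of colength $2$ in the array contain $E:=E_{(k,k)}$, so they are equal to it. Hence $\Quot^{\bn}(V)$ parameterises a point $E\in\Quot_2(V)$ together with $k$ independent lattices of colength $1$ containing $E$.

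Over the open locus where $V/E$ is supported at two distinct points, the projection to $\Quot_2(V)$ has finite non-empty fibres. This gives an open subset of dimension $2r$. The locus where $V/E\cong\CC_p^{\oplus2}$ for some $p\in C$ is a Grassmann bundle over $C$ of dimension $2r-3$, and the fibres over it are $(\mathbb P^1)^k$. This gives a closed subset of dimension $2r-3+k>2r$.

On the other hand, every non-zero reverse plane partition is positive at $(k,k)$. A configuration in $\mathbb P(V)^{(\bn)}$ therefore has at most two points, and this space has dimension at most $2r$. The class of a variety determines its dimension, so \eqref{eq:naive} fails.
\end{proof}

\section{The reflection identity}

In this section we compare the moduli spaces of a word with those of the word obtained by deleting its last letter.

\begin{prop}\label{prop:refl}
Let $\bi$ be a word whose last letter is $i$, and let $\bi'$ be obtained by deleting that last letter. Assume that \textup{(M1)} and \textup{(M2)} hold for the letter $i$. Then, for every $\beta\in\ZZ^I$,
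\begin{equation}\label{eq:refl}
Q_{\bi,\beta}\ \approx\ \bigsqcup_{m\geq0}\Quot_m(V)\times Q_{\bi',\,s_i(\beta-m\alpha_i)},
\end{equation}
and the terms with $m>\beta_i$ are empty.
\end{prop}

The proof has three steps. We map both sides to a common base by forgetting the lattices labelled by $i$. We then express the fibres through Quot schemes, and finally compare them using Section 2.

Let $c_1<\dots<c_k=\ell$ be the positions of the letter $i$. Divide the positions whose letter is adjacent to $i$ into sets $N_0,\dots,N_{k-1}$, where $N_0$ consists of those before $c_1$, and $N_j$ consists of those between $c_j$ and $c_{j+1}$. By assumption,
\[
|N_0|\le1,\qquad N_j=\{a_j,b_j\}\quad(1\le j\le k-1).
\]
Put $\sigma:=\sum_{j\sim i}\beta_j$ and $\beta^{(m)}:=s_i(\beta-m\alpha_i)$. The vector $\beta^{(m)}$ agrees with $\beta$ away from $i$, and
\begin{equation}\label{eq:betam}
\beta^{(m)}_i=\sigma-\beta_i+m.
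\end{equation}

\subsection{Step I: The common base}
Let $S$ be the moduli space of tuples of lattices $(E_a)$, indexed by the positions with $i_a\neq i$, such that:
\begin{itemize}
\item[(a)] $\sum_{i_a=j}d(E_a)=\beta_j$ for all $j\neq i$;
\item[(b)] $E_b\subseteq E_a$ whenever $a<b$ and $i_a\sim i_b$;
\item[(c)] $E_b\subseteq E_a$ whenever $a\in N_j$ and $b\in N_{j'}$ with $j<j'$.
\end{itemize}
In the situation of (c) we have $a<c_{j+1}<b$, and the position $c_{j+1}$ belongs to both words. So on $Q_{\bi,\beta}$ and on $Q_{\bi',\beta^{(m)}}$, condition (c) follows from $E_b\subseteq E_{c_{j+1}}\subseteq E_a$. We obtain forgetful morphisms
\[
Q_{\bi,\beta}\longrightarrow S\longleftarrow Q_{\bi',\beta^{(m)}}.
\]

Fix a point $s\in S$, with residue field $K$. It gives lattices $E_a\subseteq V_K$. Let $U_0:=E_a$ if $N_0=\{a\}$, and $U_0:=V_K$ if $N_0$ is empty. For $1\le j\le k-1$ define
\[
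U_j:=E_{a_j}\cap E_{b_j},\qquad W_j:=E_{a_j}+E_{b_j}.
\]
These sheaves need not vary flatly with $s$, which is why we work one fibre at a time. By (c) we have $W_j\subseteq U_{j-1}$. Let
\[
M_j:=U_{j-1}/W_j,
\]
and denote the length of this torsion sheaf by $e_j$.

\begin{lem}\label{lem:modular}
The integers $u:=\sum_{j=0}^{k-1}d(U_j)$ and $v:=\sum_{j=1}^{k-1}d(W_j)$ satisfy $u+v=\sigma$.
\end{lem}

\begin{proof}
For $j\geq1$, the exact sequence
\[
0\to V_K/U_j\to V_K/E_{a_j}\oplus V_K/E_{b_j}\to V_K/W_j\to0
\]
gives $d(U_j)+d(W_j)=\sum_{a\in N_j}d(E_a)$. Also $d(U_0)=\sum_{a\in N_0}d(E_a)$, because $|N_0|\le1$. Add these equalities and use (a).
\end{proof}

\subsection{Step II: The fibres}
Since $\Gamma$ has no loops, \eqref{eq:Q} imposes no direct condition between two of the lattices $E_{c_j}$. It asks that $E_{c_j}$ be contained in $E_a$ for $a\in N_0\cup\dots\cup N_{j-1}$, and that it contain $E_b$ for $b\in N_j\cup\dots\cup N_{k-1}$. By (c), these conditions reduce to
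\begin{equation}\label{eq:interval}
W_j\subseteq E_{c_j}\subseteq U_{j-1}\quad(1\le j\le k-1),\qquad E_{c_k}\subseteq U_{k-1}.
\end{equation}
For the word $\bi'$ the last lattice is absent, and the other conditions are the same. This description is also valid for families over a $K$-scheme, because sums and intersections commute with flat base change.

For the word $\bi$, let $x_j$ be the length of $U_{j-1}/E_{c_j}$ for $j<k$, and let $m$ be the length of $U_{k-1}/E_{c_k}$. The colengths of the $E_{c_j}$ in $V_K$ add up to $u+\sum x_j+m$. Therefore
\begin{equation}\label{eq:fibre1}
(Q_{\bi,\beta})_s\cong\bigsqcup_{m\geq0}\ \Quot_m(U_{k-1})\times\bigsqcup_{\sum x_j=\beta_i-u-m}\ \prod_{j=1}^{k-1}\Quot_{x_j}(M_j).
\end{equation}
Here and below, $0\le x_j\le e_j$.

For the word $\bi'$, we measure from the other end of each interval \eqref{eq:interval}, and let $x_j$ be the length of $E_{c_j}/W_j$. The colengths now add up to $v-\sum x_j$. By \eqref{eq:betam} and Lemma \ref{lem:modular},
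\[
v-\beta_i^{(m)}=\beta_i-u-m.
\]
Therefore
\begin{equation}\label{eq:fibre2}
(Q_{\bi',\beta^{(m)}})_s\cong\bigsqcup_{\sum x_j=\beta_i-u-m}\ \prod_{j=1}^{k-1}\Quot_{e_j-x_j}(M_j).
\end{equation}
Both formulas include the case $k=1$, where the sum is zero and the product is a point.

\subsection{Step III: Comparison}
\begin{proof}[Proof of Proposition \ref{prop:refl}]
If $m>\beta_i$, then \eqref{eq:fibre2} is empty for every $s$, since $u\geq0$. So the right side of \eqref{eq:refl} is a scheme of finite type over $S$. Its fibre over $s$ is
\[
\bigsqcup_{m\geq0}\ \Quot_m(V_K)\times\bigsqcup_{\sum x_j=\beta_i-u-m}\ \prod_{j=1}^{k-1}\Quot_{e_j-x_j}(M_j).
\]
The index set is the same as in \eqref{eq:fibre1}. Corresponding terms are piecewise isomorphic over $K$, by Lemma \ref{lem:dual} applied to each $M_j$ and Lemma \ref{lem:indep} applied to $U_{k-1}$. As $s$ was arbitrary, Lemma \ref{lem:piece}(1) gives \eqref{eq:refl}.
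\end{proof}

\section{The product formulas}

We now iterate the reflection identity. For a finite word this process ends with the empty word. For the cylinder it does not end, and a space of chains remains in the limit.

\subsection{Minuscule words}
\begin{proof}[Proof of Theorem \ref{thm:word}]
We prove by induction on $\ell$ that the index set in \eqref{eq:word} is finite and that \eqref{eq:word} holds. For the empty word, both sides are a point if $\beta=0$ and are empty otherwise.

Let $\ell\geq1$ and $i=i_\ell$. The word $\bi'$ is again minuscule. Its vectors $\gamma'_a$ satisfy
\begin{equation}\label{eq:gamma}
\gamma_a=s_i\gamma_a'\quad(a<\ell),\qquad\gamma_\ell=\alpha_i.
\end{equation}
Hence the equation $\sum_{a\le\ell}m_a\gamma_a=\beta$ is equivalent to
\[
\sum_{a<\ell}m_a\gamma'_a=s_i(\beta-m_\ell\alpha_i).
\]
Substituting the induction hypothesis into \eqref{eq:refl} gives \eqref{eq:word}. Every $\Quot_m(V)$ is non-empty, so the last assertion of Proposition \ref{prop:refl} excludes solutions with $m_\ell>\beta_i$. The index set is therefore finite.

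Taking $\beta=\gamma_a$ shows that $Q_{\bi,\gamma_a}$ is non-empty, so $\gamma_a\in\NN^I$. It is non-zero because reflections are invertible. The formula for the generating series now follows from \eqref{eq:Z}.
\end{proof}

\subsection{Young diagrams}
Let $\lambda'$ be the transpose of $\lambda$. For $a,b\geq1$ put
\[
x_a:=\lambda_a-a,\qquad y_b:=b-1-\lambda'_b.
\]
Every integer occurs exactly once among the $x_a$ and the $y_b$ \cite[I.1.7]{Mac}. A box $(a,b)$ lies in $\lambda$ if and only if $x_a>y_b$. In that case the contents in its hook are $y_b+1,\dots,x_a$, each occurring once.

\begin{proof}[Proof of Theorem \ref{thm:young}]
Let $\Gamma$ be the path on an interval of integers containing all the contents. List the boxes of $\lambda$ row by row, from left to right, and let $\bi$ be the resulting word of contents.

This word is minuscule. Indeed, consecutive boxes of content $c$ have the form $(a,b)$ and $(a+1,b+1)$, and the only boxes of content $c\pm1$ listed between them are $(a,b+1)$ and $(a+1,b)$. The first box of content $c$ lies in the first row or the first column. The only earlier box of content $c\pm1$ is its predecessor in that row or column, if there is one.

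If one box is listed before another and their contents differ by one, then the first is smaller in the componentwise order. All covering relations arise in this way. Hence
\[
Q_{\bi,\beta}=\bigsqcup_{z^{\bn}=z^\beta}\Quot^{\bn}(V).
\]

It remains to identify the vectors $\gamma$ with the hooks. Write $\alpha_c=\epsilon_c-\epsilon_{c-1}$ for independent symbols $\epsilon_c$, so that $s_c$ exchanges $\epsilon_c$ and $\epsilon_{c-1}$. We claim that
\[
\gamma_{(a,b)}=\epsilon_{x_a}-\epsilon_{y_b}=\alpha_{y_b+1}+\dots+\alpha_{x_a}.
\]
Add the boxes one at a time. Adding a box $(a_0,b_0)$ of content $c$ changes $x_{a_0}$ from $c-1$ to $c$, and changes $y_{b_0}$ from $c$ to $c-1$. All the other $x_a$ and $y_b$ are unchanged, and they differ from $c$ and $c-1$. So the vectors $\epsilon_{x_a}-\epsilon_{y_b}$ of the old boxes are transformed by $s_c$, and the new box receives $\alpha_c$. This is the recursion \eqref{eq:gamma}, which proves the claim.

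Thus $z^{\gamma_\square}=z^{H(\square)}$, and Theorem \ref{thm:word} applies.
\end{proof}

\subsection{Skew plane partitions}
\begin{proof}[Proof of Corollary \ref{cor:skew}]
We work modulo $q^{n+1}$, and choose $N\geq n+\lambda_1+\lambda'_1$. In an array of total colength at most $n$, all lattices outside the $N\times N$ square are equal to $V$. Rotating the complement of $\lambda$ in this square by a half turn gives a Young diagram. Our arrays become those of Theorem \ref{thm:young} for this diagram.

The box coming from $(a,b)\notin\lambda$ has hook length
\[
(b-\lambda_a)+(a-\lambda'_b)-1=y_b-x_a.
\]
This number exceeds $n$ for boxes outside the square. Setting all $z_c$ equal to $q$ and letting $n$ grow, we obtain
\[
\sum_n[\mathrm{Sk}_{\lambda,n}(V)]\,q^n=\prod_{a,b:\ y_b>x_a}Z(q^{\,y_b-x_a}).
\]

Fix $h\geq1$. Colour the $x_a$ black and the $y_b$ white. Along each residue class modulo $h$, all sufficiently small integers are black and all sufficiently large ones are white. So there is exactly one more step from black to white than from white to black. Summing over the $h$ classes gives
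\[
\#\{(a,b):y_b-x_a=h\}=h+\#\{(a,b):x_a-y_b=h\}.
\]
The last term is the number of boxes of $\lambda$ with hook length $h$.
\end{proof}

\subsection{Cylindric partitions}
Let $w:=s_{j_1}\cdots s_{j_N}$ be the Coxeter transformation, and define the \emph{defect}
\[
\partial(\beta):=\sum_{i\to j}(\beta_i-\beta_j).
\]
Every $s_i$ fixes $\delta$. We use the following standard property of Coxeter transformations of extended Dynkin diagrams \cite[\S1]{DR}. The defect is $w$-invariant, and there are an integer $g\geq1$ and a rational number $\kappa\neq0$ such that
\begin{equation}\label{eq:cox}
w^g\beta=\beta+\kappa\,\partial(\beta)\,\delta\qquad\text{for all }\beta\in\ZZ^I.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cyl}]
Consider the left-infinite word $\cdots j_3j_2j_1$, which satisfies (M1). Place $E_{i,p}$ at the $p$-th occurrence of $i$ from the right. The conditions \eqref{eq:Q} then become \eqref{eq:interlace}. Since $E_{i,p}=V$ for $p>\beta_i$, the space $\mathrm{Cyl}_\beta$ equals $Q_{\bi,\beta}$ for every sufficiently long final segment $\bi$.

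We may choose this segment to begin with its last letter, so that (M2) holds for that letter. Proposition \ref{prop:refl} therefore holds for the infinite word too. Deleting the last letter gives another periodic word of the same kind, so we can repeat the argument. After $nN$ steps we return to the original word, and find
\begin{equation}\label{eq:iterate}
\mathrm{Cyl}_\beta\ \approx\bigsqcup_{\beta=\sum_{a\le nN}m_a\theta_a+w^n\beta'}\ \mathrm{Cyl}_{\beta'}\times\prod_{a=1}^{nN}\Quot_{m_a}(V).
\end{equation}
Let $\Sigma\subseteq\NN^I$ be the set of $\beta$ with $\mathrm{Cyl}_\beta\neq\emptyset$. It contains $0$. By \eqref{eq:iterate}, it contains every $\theta_a$, and $w\Sigma\subseteq\Sigma$.

For $\beta\in\Sigma$ and an arrow $i\to j$, the inclusions \eqref{eq:interlace} give $\beta_i\geq\beta_j$, and equality forces the two chains to coincide. So $\partial(\beta)\geq0$ on $\Sigma$, with equality only on multiples of $\delta$. Moreover, $\mathrm{Cyl}_{m\delta}$ is the space of single chains of total colength $m$. The one-row case of Theorem \ref{thm:young} gives
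\begin{equation}\label{eq:chains}
\sum_{m\geq0}[\mathrm{Cyl}_{m\delta}]\,z^{m\delta}=\prod_{h\geq1}Z(z^{h\delta}).
\end{equation}

No $\theta_a$ is a multiple of $\delta$, because no $\alpha_i$ is. Hence $\partial(\theta_a)>0$. All the vectors $\theta_{a+nN}=w^n\theta_a$ lie in $\NN^I$, so \eqref{eq:cox} forces $\kappa>0$. It follows that $\theta_a$ tends to infinity.

Now fix $\beta$. In a non-empty term of \eqref{eq:iterate}, the vector $\eta:=w^n\beta'$ satisfies $0\le\eta\le\beta$, so it lies in a finite set independent of $n$. If $\partial(\eta)>0$, then \eqref{eq:cox} shows that $w^{-n}\eta\notin\NN^I$ for all large $n$. Hence, for large $n$, only terms with $\partial(\beta')=0$ are non-empty. For these, $\beta'=w^n\beta'$ is a multiple of $\delta$. Combining \eqref{eq:iterate} and \eqref{eq:chains} gives the coefficient of $z^\beta$ in the stated formula.
\end{proof}

\subsection{Subgroups of $\ZZ^r$}
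\begin{proof}[Proof of Corollary \ref{cor:arith}]
Run Section 3 with finite sets in place of schemes, subgroups of finite index in place of lattices, and $d(E):=\log[\ZZ^r:E]$. The weights $\beta$ and the lengths $m,x_j$ are now real numbers. Steps I and II use only the additivity of $d$ in exact sequences, so they are unchanged.

Lemma \ref{lem:dual} is replaced by the fact that a finite abelian group has as many subgroups of index $n$ as of order $n$. Lemma \ref{lem:indep} is replaced by the isomorphism $U_{k-1}\cong\ZZ^r$. Thus \eqref{eq:refl} and \eqref{eq:word} hold as bijections.

We obtain a bijection between the arrays $(E_\square)$ and arbitrary tuples $(F_\square)$ of finite index subgroups, under which
\[
\prod_\square[\ZZ^r:E_\square]=\prod_\square[\ZZ^r:F_\square]^{h(\square)}.
\]
The result follows from the classical formula $\sum_F[\ZZ^r:F]^{-s}=\prod_{j=0}^{r-1}\zeta(s-j)$, valid for $\operatorname{Re}s>r$.
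\end{proof}

\end{document}
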